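\documentclass[12pt]{amsart}
\usepackage{mathrsfs,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\MMM}{\mathscr{M}}
\newcommand{\TTT}{\mathscr{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mumu}{{\boldsymbol{\mu}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\discr}{\operatorname{discr}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\type}[1]{$\mathrm{#1}$}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
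\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[subsection]{Setup}
\newtheorem{example}[subsection]{Example}

\begin{document}

\title{Links of minimal discrepancy for threefold $\QQ$-conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon X\to Z$ be a $\QQ$-conic bundle and let $r\ge 1$ be the largest index of a point of $X$ lying over $o\in Z$. We show that there is always a type I Sarkisov link over $o$ with discrepancy $1/r$ and without antiflips, and that such links suffice to reach a standard model. If $o$ is smooth, the link changes the base by a weighted blowup with weights $(1,a)$. We find the largest possible value of $a$ for every $r$. For $r\ge5$ we show that the link can be chosen with $a<r/2$. For all odd $r\ge 5$ this is optimal, even if links of arbitrary discrepancy are allowed.
\end{abstract}
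\maketitle

\section{Introduction}

By a \emph{$\QQ$-conic bundle} we mean a Mori fiber space $f\colon X\to Z$ with $\dim X=3$ and $\dim Z=2$. Thus $X$ is terminal and $\QQ$-factorial, $-K_X$ is ample over $Z$, and $\rho(X/Z)=1$. It is \emph{standard} if $X$ is smooth. Sarkisov \cite{Sa} proved that standard birational models exist. Prokhorov \cite{P}, following an outline of Avilov \cite{Av}, showed that one can reach a standard model by \emph{Sarkisov links of type} $\mathbf I$. These are diagrams
\begin{equation}\label{eq:link}
\vcenter{\xymatrix@C=4em@R=1.3em{
\tilde X\ar@{-->}[r]^{\chi}\ar[d]_p& X'\ar[d]^{f'}\\
X\ar[d]_f & Z'\ar[dl]^{h}\\
Z}}
\end{equation}
in which $p$ is an extremal blowup with center in a fiber $f^{-1}(o)$, the map $\chi$ is an isomorphism in codimension one, $f'$ is a $\QQ$-conic bundle, and $h$ is a birational morphism contracting one curve. We call \eqref{eq:link} a \emph{link over $o$}. If $o$ is singular, then $h$ is crepant. If $o$ is smooth, then $h$ is a weighted blowup with weights $(1,a)$, and we call $a$ the \emph{weight} of the link.

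The \emph{index of $f$ over $o$} is the largest index $r$ of a point of $X$ on $f^{-1}(o)$. The least discrepancy of a divisor with center in this fiber is $1/r$. We say that \eqref{eq:link} is an \emph{md-link over $o$} if $p$ has discrepancy $1/r$. For $r>1$ these are the md-links of \cite{P} whose center has maximal index. We allow $r=1$ as well.

The main theorem of \cite{P} (Theorem~1.3 there) says that a link exists over every point, and that for $r>1$ there is an md-link without antiflips. It leaves two things undetermined. For $r=1$ it gives no control of $p$ or $\chi$, and for no $r$ does it bound the weight. When $X$ is smooth there is a link of weight $1$ over every point, see e.g.\ \cite[Proposition~6.5]{PS}. This fails already for Gorenstein $X$.

\begin{example}\label{ex:intro}
Let $X$ be given near the fiber over the origin by
\[
x_0^2+ux_1^2+(u^3v+v^6)x_2^2=0\qquad\text{in }\PP^2\times\Aff^2_{u,v}.
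\]
Its only singularity on this fiber is a terminal point of type \type{cD}. The only possible model over the ordinary blowup of the origin is singular along a curve, so there is no link of weight $1$. The details are in Example~\ref{ex:Gor}.
\end{example}

Our main theorem removes the hypothesis $r>1$ and bounds the weight.

\begin{theorem}\label{thm:main}
Let $f\colon X\to Z$ be a $\QQ$-conic bundle of index $r\ge1$ over a point $o\in Z$.
\begin{enumerate}
\item\label{main1}
There is an extremal blowup of $X$ with center in $f^{-1}(o)$ and discrepancy $1/r$. Every such blowup extends to an md-link over $o$ in which $-K_{\tilde X}$ is nef over $Z$ and $\chi$ consists of at most one flop followed by a possibly empty sequence of flips.
\item\label{main2}
If $o$ is smooth, then every md-link over $o$ has weight $a\le 2r$. If $r\ge3$, then $a\le 2r-1$.
\item\label{main3}
If $o$ is smooth, then some md-link over $o$ has weight
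\[
a<r/2\ \text{ if } r\ge5,\qquad a\le 3\ \text{ if } r=2,\qquad a\le 2\ \text{ if } r\in\{1,3,4\}.
\]
\end{enumerate}
\end{theorem}

The following consequence strengthens \cite[Corollary~1.6]{P}, where the links were not known to have minimal discrepancy.

\begin{corollary}\label{cor:standard}
Every $\QQ$-conic bundle can be transformed into a standard one by a finite sequence of md-links. None of them involves an antiflip, and those over smooth points satisfy the bounds of Theorem~\ref{thm:main}\eqref{main3}.
\end{corollary}

The next theorem measures how sharp the bounds are. In particular, it shows that no bound independent of $r$ exists, whichever links are allowed.

\begin{theorem}\label{thm:sharp}
There are $\QQ$-conic bundles of index $r$ over a smooth point $o$ with the following properties.
\begin{enumerate}
\item\label{sharp1}
For each $r\ge1$: some md-link over $o$ attains the bound of Theorem~\ref{thm:main}\eqref{main2}.
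\item\label{sharp2}
For each pair of coprime integers $k$, $r$ with $0<k<r/2$: the least weight of a link over $o$, of any discrepancy, equals $k$.
\item\label{sharp3}
For $r=1$: no link over $o$ has weight $1$. For $r=2$: the only md-link over $o$ has weight $3$.
\end{enumerate}
\end{theorem}

Thus Theorem~\ref{thm:main}\eqref{main3} is optimal for $r=1$, for $r=2$, and for all $r\ge5$ with $r\not\equiv2\pmod 4$. For the remaining $r$ it exceeds the optimal value by at most one; we do not settle this difference in general.

The construction of links in Section~\ref{sect:links} is the two-ray game of \cite{Co,P}. We apply it to the maximal ideal of $o$ and observe that the extracted divisor has order one on this ideal, which forces its discrepancy to be minimal. The bounds on the weight are proved in Sections~\ref{sect:links}--\ref{sect:small}, and Theorem~\ref{thm:sharp} in Section~\ref{sect:ex}.

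\section{Preliminaries}

\subsection{Notation}
Varieties are quasi-projective over $\CC$. For a prime divisor $F$ over $X$ we write $\ord_F$ for its valuation and $\discr(F,X)$ for its discrepancy. Let $X$ be a terminal $\QQ$-factorial threefold. An \emph{extremal blowup} of $X$ is a divisorial Mori contraction $\tilde X\to X$ with $\tilde X$ terminal and $\QQ$-factorial. A weighted blowup of $X$ with terminal total space and irreducible exceptional divisor is extremal. If $\mathfrak a\subsetneq\OOO_X$ is an ideal whose zero locus has codimension at least two, its \emph{canonical threshold} is
\[
\ct(X,\mathfrak a)=\min_F\ \discr(F,X)/\ord_F\mathfrak a ,
\]
where $F$ runs through the divisors with center in the zero locus.

\begin{proposition}[{\cite[Proposition~2.10]{Co}}]\label{prop:Corti}
This minimum is attained by the exceptional divisor of an extremal blowup.
\end{proposition}

We use the classification of terminal points \cite{Re}. A point of index $r\ge3$ is of type \type{cA}$/r$, \type{cD/3} or \type{cAx/4}. Here type \type{cA}$/r$, which includes the cyclic quotients, means
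\begin{equation}\label{eq:cA}
\{xy=\phi(z^r,t)\}/\mumu_r(k,-k,1,0),\qquad 0<k<r,\quad \gcd(k,r)=1.
\end{equation}
For a general local member $D\in|-K_X|$ at a terminal point, $D$ is Du Val, and so the pair $(X,D)$ is canonical.

\begin{theorem}[Kawamata, Hayakawa]\label{thm:KH}
Let $P\in X$ be a point of index $r>1$.
\begin{enumerate}
\item\label{KH1}
Some divisor with center $P$ has discrepancy $1/r$ \cite{K1}.
\item\label{KH2}
If $P$ is of type $\frac1r(1,k,r-k)$, then the weighted blowup with these weights is the only extremal blowup whose center contains $P$ \cite{K2}.
\item\label{KH3}
Let $P$ be of the form \eqref{eq:cA}. Put $k'=r-k$ and let $d$ be the order of $\phi$ as a series in two variables. There are exactly $d$ divisors $E_1,\dots,E_d$ of discrepancy $1/r$ over $P$. The divisor $E_i$ is extracted by an extremal blowup, namely the weighted blowup with weights
\[
\tfrac1r\bigl(k+(i-1)r,\ k'+(d-i)r,\ 1,\ r\bigr)
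\]
\cite[\S6]{Hay}.
\item\label{KH4}
If $P$ is of type \type{cAx/4} or \type{cD/3}, then every divisor of discrepancy $1/r$ over $P$ is extracted by an extremal blowup. The only exception is a class of \type{cD/3} points over which there are just two such divisors \cite[\S\S7, 9]{Hay}.
\end{enumerate}
\end{theorem}

\section{$\QQ$-conic bundles}

\begin{setup}\label{setup}
From now on $f\colon X\to Z$ is a $\QQ$-conic bundle of index $r$ over $o\in Z$. We put $C=f^{-1}(o)_{\mathrm{red}}$ and let $\mm\subset\OOO_Z$ be the ideal of $o$. We shrink $Z$ around $o$ when convenient. For a link \eqref{eq:link}, we denote by $E$ the exceptional divisor of $p$, by $E'$ its proper transform on $X'$, and by $\Gamma$ the exceptional curve of $h$.
\end{setup}

We need two results from the classification. Both are recalled in \cite[\S3 and the proof of Lemma~4.5]{P}, except for Theorem~\ref{thm:fiber}\eqref{fib3}.

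\begin{theorem}[\cite{MP1}]\label{thm:base}
The germ $o\in Z$ is isomorphic to $\CC^2_{s,t}/\mumu_n(1,-1)$ for some $n\ge1$. If $n\ge3$, then the analytic germ of $X$ along $C$ is of one of the following types.
\begin{itemize}
\item[\type{(T)}] $(\PP^1_z\times\CC^2_{s,t})/\mumu_n(1;k,-k)$ with $0<k<n$ and $\gcd(k,n)=1$.
\item[\type{(k2A)}] $\{x_1^2+sx_2^2+tx_3^2=0\}/\mumu_n(\frac{n-1}2,-1,0;1,-1)$ with $n$ odd, the hypersurface being taken in $\PP^2\times\CC^2$.
\item[\type{(IE^\vee)}] $n=4$, the curve $C$ is irreducible, and the only singular point of $X$ on $C$ is $\CC^3/\mumu_8(5,1,3)$. On this $\CC^3$ one has $s=x_1^2+x_2^2+\cdots$ and $t=2x_1x_2+x_3^2+\cdots$, where the omitted terms have higher degree.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:fiber}
\leavevmode
\begin{enumerate}
\item\label{fib1}
If $r=1$, then over a neighborhood of $o$ the variety $X$ is a family of conics in $\PP^2\times Z$ and $\OOO_X(-K_X)\simeq\OOO_X(1)$ \cite{Cu}.
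\item\label{fib2}
A component $C_i$ of $C$ is a smooth rational curve with at most two non-Gorenstein points of $X$. Suppose that there are two, $P$ and $Q$, and that the index of $P$ is at least that of $Q$. Then the preimage of $C_i$ in the index-one cover of $P$ is a smooth curve \cite{Mo,KM,MP1}.
\item\label{fib3}
A point of $C$ of type \type{cD/3} or \type{cAx/4} is the only non-Gorenstein point of $X$ on $C$ \cite{MP1,MP3}.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:base} both surfaces in \eqref{eq:link} are Du Val. The description of $h$ given in the introduction is then a theorem of Morrison \cite{Mor}.

\begin{lemma}\label{lem:restr}
For any link over $o$ we have $f'^*\Gamma=E'$, so that $\ord_E$ restricts to $\ord_\Gamma$ on $\CC(Z)$. In particular $\ord_E\mm=1$. If $o$ is smooth, the weight of the link is the maximum of $\ord_Ev$ over $v\in\mm\setminus\mm^2$.
\end{lemma}

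\begin{proof}
The only divisor on $X'$ lying over $o$ is $E'$. The singularities of $X'$ are isolated, so $f'$ is a standard conic bundle near a general point of $\Gamma$. Such a bundle has only finitely many non-reduced fibers. Hence $f'^*\Gamma=E'$. If $o$ is singular, then $\ord_\Gamma\mm=1$ because the fundamental cycle of a point of type \type{A} is reduced. If $o$ is smooth, the assertions are immediate for the monomial valuation with weights $(1,a)$.
\end{proof}

A link is determined by $E$. Indeed, $E$ determines $Z'$, and $X'$ is the anticanonical model of $\tilde X$ over $Z'$.

\section{Proof of Theorem~\ref{thm:main}\eqref{main1} and \eqref{main2}}\label{sect:links}

Let $\MMM$ be the pull-back to $X$ of a linear system on $Z$ with base ideal $\mm$.

\begin{proposition}\label{prop:ct}
We have $\ct(X,\mm\OOO_X)=1/r$. An extremal blowup with center in $C$ computes this threshold if and only if its discrepancy is $1/r$. Such a blowup extends to a link in which $\chi$ is a composition of log flips for the proper transform of $K_X+\frac1r\MMM$.
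\end{proposition}

\begin{proof}
Let $c$ be the threshold and let $p\colon\tilde X\to X$ be any extremal blowup computing it. One exists by Proposition~\ref{prop:Corti}. Put $X_1=\tilde X$ and run the MMP over $Z$ for $N_1=K_{X_1}+c\MMM_1=p^*(K_X+c\MMM)$. Denote the successive models by $X_i$ and the proper transforms on them by $\MMM_i$, $N_i$, $E_i$.

The cone $\overline{\operatorname{NE}}(X_i/Z)$ has two rays $\Theta_i$ and $\Upsilon_i$, where $\Theta_1$ is contracted by $p$ and $\Theta_i$ is the flipped ray for $i>1$. Let $\Lambda$ be a general fiber over $Z$. By induction,
\[
N_i\cdot\Theta_i\ge0,\qquad E_i\cdot\Theta_i<0,\qquad N_i\cdot\Lambda=-2,\qquad E_i\cdot\Lambda=0.
\]
Hence $N_i\cdot\Upsilon_i<0$, and either $\Lambda\in\Upsilon_i$ or $E_i\cdot\Upsilon_i>0$. In the second case the curves in $\Upsilon_i$ lie over $o$. The only divisor over $o$ is $E_i$, and it is not contracted, being positive on $\Upsilon_i$. So the contraction is small and we flip it.

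The pair $(X_i,c\MMM_i)$ is canonical, and its discrepancies increase strictly over the flipped locus. Therefore $X_{i+1}$ is terminal. After finitely many flips we have $\Lambda\in\Upsilon_i$, and the contraction of $\Upsilon_i$ is a $\QQ$-conic bundle. This gives a link over $o$.

By Lemma~\ref{lem:restr} we have $\ord_E\mm=1$, so $c=\discr(E,X)\ge1/r$. On the other hand, some divisor $F$ with center in $C$ has discrepancy $1/r$. For $r>1$ this is Theorem~\ref{thm:KH}\eqref{KH1}, and for $r=1$ we blow up a component of $C$. Since $\ord_F\mm\ge1$, we get $c=1/r$, and every such $F$ computes the threshold.
\end{proof}

For extremal blowups the next lemma is \cite[Proposition~4.4]{P}, whose idea goes back to Chen and Hacon \cite{CH}. In Section~\ref{sect:cA} we need it for a reducible exceptional divisor.

\begin{lemma}\label{lem:nef}
Let $P\in C$ be a point of index $r$. Let $\pi\colon W\to X$ be a projective birational morphism from a normal $\QQ$-Gorenstein variety which is an isomorphism over $X\setminus\{P\}$. Assume that $-K_W$ is $\pi$-nef and that $K_W=\pi^*K_X+\frac1rG$, where $G$ is the reduced exceptional divisor. Then $-K_W$ is nef over $Z$.
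\end{lemma}

\begin{proof}
It suffices to consider the proper transform $\hat C_i$ of a component $C_i\ni P$. Let $S\not\supset C_i$ be a germ of an effective Weil divisor through $P$ with $S\sim-eK_X$ near $P$, where $0<e\le r$. The coefficients of $\pi^*S$ along $G$ are positive and congruent to $e/r$ modulo $\ZZ$. Hence $\pi^*S\ge\frac erG$, and
\[
-K_W\cdot\hat C_i\ \ge\ -K_X\cdot C_i-\tfrac1e\,(S\cdot C_i)_P .
\]

Suppose that $X$ is Gorenstein along $C_i\setminus\{P\}$. Then $-K_X\cdot C_i\ge1/r$. As $C_i$ is smooth, we may take $S$ Cartier with $(S\cdot C_i)_P=1$ and $e=r$. The right-hand side is then non-negative.

Otherwise $C_i$ contains exactly one more non-Gorenstein point, of index $m\le r$. By Theorem~\ref{thm:fiber}\eqref{fib2}, some semi-invariant function on the index-one cover of $P$ restricts to a coordinate on the preimage of $C_i$. It defines a divisor $S$ with $(S\cdot C_i)_P=1/r$. On a small analytic neighborhood of $C_i$ the divisor $m(eK_X+S)$ is Cartier. Thus $-eK_X\cdot C_i$ is a positive element of $\frac1r+\frac1m\ZZ$. Since $m\le r$, it is at least $1/r$, and the right-hand side is again non-negative.
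\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{main1}]
The blowup and the link exist by Propositions~\ref{prop:Corti} and~\ref{prop:ct}. If $p(E)$ is a point, then it has index $r$, and $-K_{\tilde X}$ is nef over $Z$ by Lemma~\ref{lem:nef}.

If $B=p(E)$ is a curve, then $r=1$ and $p$ is generically the ordinary blowup of $B$. By Theorem~\ref{thm:fiber}\eqref{fib1}, $B$ is a line or a whole smooth fiber. In both cases it is cut out, as a scheme, by members of $|-K_X|$. So the base locus of $|-K_{\tilde X}|$ lies in finitely many fibers of $p$. As $-K_{\tilde X}$ is $p$-ample, it is nef over $Z$.

In the notation of the proof of Proposition~\ref{prop:ct}, the first step of $\chi$ is therefore a flop or a flip. By induction $K_{X_i}\cdot\Theta_i\ge0$ for $i\ge2$. Together with $K_{X_i}\cdot\Lambda<0$ this gives $K_{X_i}\cdot\Upsilon_i<0$, so all later steps are flips.
\end{proof}

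Consider an md-link over $o$ and a divisor $F$ exceptional over $X'$. Let $\MMM'$ be the proper transform of $\MMM$ on $X'$. Then $\ord_F\MMM=\ord_F\MMM'+\ord_FE'$. Log flips do not decrease discrepancies, so Proposition~\ref{prop:ct} gives
\begin{equation}\label{eq:key}
\discr(F,X)\ \le\ \discr(F,X')+\tfrac1r\ord_FE' .
\end{equation}
If equality holds, then $\chi^{-1}$ is an isomorphism at the generic point of the center of $F$.

Suppose that $o$ is smooth and that the link has weight $a\ge3$. Let $u,v$ be coordinates of weights $1,a$. The surface $Z'$ has one singular point $o'$ on $\Gamma$, and near this point
\begin{equation}\label{eq:chart}
Z'=\CC^2_{u',v'}/\mumu_a(1,-1),\qquad u=u'v',\qquad v=v'^a,\qquad \Gamma=\{v'=0\}/\mumu_a .
\end{equation}
The crepant divisors over $o'$ are the monomial valuations $\nu_j$ with $\nu_j(u)=1$ and $\nu_j(v)=j$, where $0<j<a$. Note that $\nu_j(\Gamma)=j/a$.

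\begin{lemma}\label{lem:F}
There are distinct divisors $F_1$, $F_2$ with centers in $f'^{-1}(o')$ such that the numbers $j_i=a\cdot\ord_{F_i}E'$ satisfy the following conditions.
\begin{enumerate}
\item
If $f'$ is of type \type{(T)} or \type{(k2A)} over $o'$, then $\discr(F_i,X')=1/a$, $j_1+j_2=a$, and $0<j_1<a/2$.
\item
If $f'$ is of type \type{(IE^\vee)} over $o'$, then $F_1$ is given by the weights $\frac18(5,1,3)$. Moreover $\discr(F_1,X')=1/8$, $j_1\in\{1,3\}$, $\discr(F_2,X')=1/4$, and $j_2=2$.
\end{enumerate}
In all cases $\ord_{F_1}$ restricts to $\nu_{j_1}$ on $\CC(Z)$.
\end{lemma}

\begin{proof}
In case (i) let $F_1$, $F_2$ be the divisors of discrepancy $1/a$ over the two quotient points. In case (ii) use the weights $\frac18(5,1,3)$ and $\frac18(2,2,6)$. We compute the orders of the functions $s$, $t$ of Theorem~\ref{thm:base} along the two divisors.

For type \type{(T)} they are $\frac1a(k,a-k)$ and $\frac1a(a-k,k)$. For type \type{(k2A)} the blowups have weights $\frac1a(1,2,a-2)$ in the coordinates $(x_1,x_2,s)$ and $(x_1,x_3,t)$ respectively. So the orders are $\frac1a(a-2,2)$ and $\frac1a(2,a-2)$. For type \type{(IE^\vee)} they are $\frac14(1,3)$ and $\frac14(2,2)$.

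Each of these divisors, except the last one, gives an md-link of $f'$ over $o'$. By Lemma~\ref{lem:restr} it restricts to a crepant divisor over $o'$. For such a divisor, and evidently for the last one too, the order of a semi-invariant coordinate depends only on its character. The coordinate $v'$ has the character of $s$ or that of $t$. The assertions follow, after renumbering in case (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{main2}]
We may assume that $a\ge3$. Apply \eqref{eq:key} to $F_1$ and use $\discr(F_1,X)\ge1/r$. For types \type{(T)} and \type{(k2A)} we get $a\le r+j_1<r+a/2$, so $a<2r$. For type \type{(IE^\vee)} we have $a=4$ and $8\le r+2j_1\le r+6$. Hence $r\ge2$ and $a\le2r$, with equality only for $r=2$.
\end{proof}

\section{$\QQ$-conic bundles with a point of type $\mathrm{cA}/r$}\label{sect:cA}

\begin{setup}
In addition to Setup~\ref{setup}, assume that $o$ is smooth, that $r>1$, and that $C$ contains a point $P$ of index $r$ of the form \eqref{eq:cA}. Let $k'$, $d$ and $E_1,\dots,E_d$ be as in Theorem~\ref{thm:KH}\eqref{KH3}. Let $a_i$ be the weight of the md-link defined by $E_i$.
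\end{setup}

\begin{theorem}\label{thm:cA}
We have $\min\{a_1,a_d\}\le 2kk'/r$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:restr} we can choose coordinates $u,v$ at $o$ with $\ord_{E_i}u=1$ for all $i$. There are polynomials $g_i(u)$ without constant term such that the restriction of $\ord_{E_i}$ to $\CC(Z)$ is monomial in $u$ and $v_i=v-g_i(u)$, with weights $(1,a_i)$. Put
\[
b=\min\{a_1,\ a_d,\ \ord_0(g_1-g_d)\}.
\]
For general $\lambda\in\CC$ the function $w=v_1+\lambda u^b$ has order $b$ along both $E_1$ and $E_d$. We shall prove that $b\le2kk'/r$ and that $b=\min\{a_1,a_d\}$.

\subsection*{The bound for $b$}
Let $\pi\colon W\to X$ be the weighted blowup of $P$ with weights $\frac1r(k,k',1,r)$. Its exceptional divisor $G$ is a reduced hypersurface of degree $r$ in $\PP(k,k',1,r)$. Hence $W$ is normal, $-G$ is $\pi$-ample, and
\[
K_W=\pi^*K_X+\tfrac1rG,\qquad G^3=\frac{r^2}{kk'} .
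\]
If $d=1$, then $G=E_1$. If $d\ge2$, then $G=\{xy=0\}$. Its components have discrepancy $1/r$, and $x$ has order $k/r$ along one of them, while $y$ has order $k'/r$ along the other. So $G=E_1+E_d$.

Let $H_u$ and $H_w$ be the divisors of $u$ and $w$ on $X$. Their intersection is the scheme fiber over $o$, so $-K_X\cdot H_u\cdot H_w=2$. The divisors $\pi^*H_u-G$ and $\pi^*H_w-bG$ are effective, have no common component, and meet only over $o$. By Lemma~\ref{lem:nef},
\[
0\ \le\ -K_W\cdot(\pi^*H_u-G)\cdot(\pi^*H_w-bG)\ =\ 2-\frac br\,G^3\ =\ 2-\frac{br}{kk'} .
\]

It remains to exclude the possibility that $b<a_1$ and $b<a_d$. Assume that these inequalities hold. Then $d\ge2$, and $v_1-v_d$ is $u^b$ times a unit.

\subsection*{Case $d\ge3$}
Every function $g$ at $P$ has a unique expansion in the monomials in $x,y,z,t$ that are not divisible by $xy$. These monomials remain linearly independent modulo the initial form of the equation \eqref{eq:cA}. So $\ord_{E_i}g$ is the least weight of a monomial in the expansion. It is thus a concave function of $i$.

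We have $\ord_{E_1}v_1>b$ and $\ord_{E_d}v_1=b$, so $\ord_{E_2}v_1>b$. In the same way $\ord_{E_2}v_d>b$. Hence $\ord_{E_2}u>1$, a contradiction.

\subsection*{Case $d=2$}
Now $W$ is terminal. Indeed, the $x$-chart and the $y$-chart contribute quotient points of types $\frac1k(-r,1,r)$ and $\frac1{k'}(-r,1,r)$. The other two charts are
\[
\{xy=z^{-1}\phi(z,zt)\}\qquad\text{and}\qquad\{xy=t^{-1}\phi(z^rt,t)\}/\mumu_r(k,-k,1,0).
\]
Both right-hand sides are reduced, because $d=2$ and $P$ is an isolated singularity.

Let $W_1\to W$ be a small $\QQ$-factorialization, so that $\rho(W_1/Z)=3$. The divisor $-K_{W_1}$ is nef and big over $Z$. Hence there is a boundary $B$ such that $(W_1,B)$ is terminal and $K_{W_1}+B\sim_{\QQ}0$ over $Z$.

Let $Z''\to Z$ be the morphism that extracts exactly the two curves $\Gamma_1$, $\Gamma_2$ corresponding to $E_1$, $E_2$. Choose a relatively very ample divisor $A=-n_1\Gamma_1-n_2\Gamma_2$ on $Z''$ and put $N=-n_1E_1-n_2E_2$. By Lemma~\ref{lem:restr}, the section algebras of $A$ and $N$ over $Z$ coincide, and $N$ is movable. So the $(K_{W_1}+B+\varepsilon N)$-MMP over $Z$ consists of small modifications that are crepant for $(W_1,B)$. It ends with a terminal variety $W_2$ on which $N$ is semiample. We obtain a contraction $W_2\to Z''$ of relative Picard number one, and this is a $\QQ$-conic bundle. By Theorem~\ref{thm:base}, $Z''$ is Du Val.

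On the other hand, the minimal resolution of $Z''$ is obtained from $Z$ as follows. One makes $b$ blowups to separate the curves $\{v_1=0\}$ and $\{v_2=0\}$. Then one makes $a_1-b>0$ further blowups along the first curve and $a_2-b>0$ along the second. The $b$-th exceptional curve becomes a $(-3)$-curve, and it is contracted on $Z''$. This is a contradiction.
\end{proof}

\section{$\QQ$-conic bundles of index at most $4$}\label{sect:small}

In this section $o$ is a smooth point.

\begin{proposition}\label{prop:34}
If $r\in\{3,4\}$, then some md-link over $o$ has weight at most $2$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:cA} we may assume that $C$ contains a point $P$ of type \type{cD/3} or \type{cAx/4}. By Theorem~\ref{thm:fiber}\eqref{fib3}, all discrepancies over $C$ lie in $\frac1r\ZZ$, and those less than $1$ occur only over $P$.

Take an md-link of least weight $a$ and suppose that $a\ge3$. Apply \eqref{eq:key} to the divisors of Lemma~\ref{lem:F}. For types \type{(T)} and \type{(k2A)} we get
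\[
r\cdot\discr(F_i,X)\le(r+j_i)/a .
\]
This is less than $2$ if $i=1$, and also if $i=2$ and $r=3$. For type \type{(IE^\vee)} the corresponding bounds are $\frac r8+\frac34$ and $\frac r4+\frac12$, and both are less than $2$.

Thus $F_1$ has discrepancy $1/r$. If $r=3$, there are even three divisors $E$, $F_1$, $F_2$ of this discrepancy. By Theorem~\ref{thm:KH}\eqref{KH4}, $F_1$ is extracted by an extremal blowup. Its md-link has weight $j_1<a$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:2}
If $r=2$, then some md-link over $o$ has weight at most $3$.
\end{proposition}

\begin{proof}
Suppose not. Then all md-links over $o$ have weight $4$. There are finitely many of them, so we can fix $u\in\mm$ of order $1$ along all their exceptional divisors. Let $P$ be the center of one of them. Let $D\in|-K_X|$ be a general local member at $P$ and let $z$ be a local equation of $2D$. Since $(X,D)$ is canonical, $z$ has order $1$ along every divisor of discrepancy $1/2$ over $P$.

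Consider any md-link with center $P$. We claim that
\begin{equation}\label{eq:claim}
u/z\ \text{ is constant on $F_1$ and non-constant on $E$.}
\end{equation}
By the proof of Theorem~\ref{thm:main}\eqref{main2}, $f'$ is of type \type{(IE^\vee)} over $o'$, we have $j_1=3$, and both sides of \eqref{eq:key} equal $1/2$ for $F=F_1$. So $\chi^{-1}$ is an isomorphism near the point of index $8$, and $F_1$ has center $P$ on $X$. Near the point of index $8$ write
\[
\operatorname{div}(u)=E+\tilde H,\qquad\operatorname{div}(z)=E+2\tilde D .
\]
Since $\ord_{F_1}E=3/4$, both $\tilde H$ and $2\tilde D$ have order $1/4$ along $F_1$. The only monomial of weight $1/4$ is $x_2^2$. Hence $u/z$ is constant on $F_1$.

By \eqref{eq:chart}, the scheme $E\cap\tilde H$ is given on the cover $\CC^3$ by $s=t=0$. The quadratic parts of $s$ and $t$ cut out four distinct lines. So $E$ and $\tilde H$ are smooth and transversal at a general point of this curve. The function $(u/z)|_E$ therefore has odd order along the curve and is not constant. This proves \eqref{eq:claim}.

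Fix one such link and put $\mathfrak a=\{g\in\OOO_X\mid\ord_{F_1}g\ge2\}$. This ideal is supported at $P$. It contains $\mm^2$, and by \eqref{eq:claim} it contains $u-\lambda z$ for some $\lambda\in\CC$. The divisor $F_1$ shows that $\ct(X,\mathfrak a)\le1/4$. Let $E^*$ be the divisor of an extremal blowup computing this threshold. Then
\[
\tfrac12\ord_{E^*}\mm\ \le\ \discr(E^*,X)\ \le\ \tfrac14\ord_{E^*}\mathfrak a\ \le\ \tfrac12\ord_{E^*}\mm .
\]
So equality holds throughout. By Proposition~\ref{prop:ct}, $E^*$ defines an md-link with center $P$, and $\ord_{E^*}\mathfrak a=2$. Thus $u/z=\lambda$ on $E^*$. This contradicts \eqref{eq:claim} for the new link.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{main3}]
If $r\ge5$, a point of index $r$ is of type \type{cA}$/r$. Theorem~\ref{thm:cA} applies, and $2kk'/r<r/2$ because $k\ne k'$. The case $r=1$ is contained in \eqref{main2}. The other cases are Propositions~\ref{prop:34} and~\ref{prop:2}.
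\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:standard}]
We run the algorithm of \cite{Av,P} with the links of Theorem~\ref{thm:main}. A link over a singular point decreases the number of crepant divisors over the base. So finitely many md-links replace the base by its minimal resolution.

Let $Z$ be smooth and let $\Delta$ be the discriminant curve. Suppose that $\Delta$ does not have normal crossings at $o$. Perform an md-link over $o$ and then resolve the new base as above. This replaces $Z$ by a sequence of ordinary blowups, the first of which has center $o$. The new discriminant lies in the total transform of $\Delta$. There are only finitely many points, infinitely near ones included, at which the reduced total transform of $\Delta$ does not have normal crossings. Each round blows up at least one of them. So after finitely many rounds the discriminant has normal crossings.

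At this stage $X$ has the form $x_1^2+x_2^2+uvx_3^2=0$ near every fiber containing a singular point \cite[Proposition~3.3]{P}. The blowup of the node has discrepancy $1$. It gives a link of weight $1$ whose result is smooth over $o$, see \cite[Lemma~8]{Av} or \cite[Example~1.1]{P}.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sect:ex}

Put $R=\CC[[u,v]]$ and $\mm=(u,v)$. A \emph{formal germ} is a flat projective morphism $\hat X\to\Spec R$ with geometrically connected one-dimensional fibers such that $\hat X$ is terminal and $-K_{\hat X}$ is ample. By the following lemma it is enough to construct the examples as formal germs.

\begin{lemma}\label{lem:alg}
Up to an automorphism of $R$, every formal germ is the base change of a $\QQ$-conic bundle $X\to\Aff^2$.
\end{lemma}

\begin{proof}
Over the punctured spectrum $\hat X$ is a regular conic bundle. Reflexive $R$-modules are free, so it is given there by a symmetric matrix $q\in\Sym_3(R)$ with reduced determinant. Consider the submodule
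\[
T=\{A^{\mathrm t}q+qA+\xi(q)\mid A\in\operatorname{Mat}_3(R),\ \xi\in R\partial_u+R\partial_v\}\subset\Sym_3(R).
\]
Diagonalizing $q$ at the primes of height one, we see that $T\supset\mm^n\Sym_3(R)$ for some $n$. Let $N\ge2n+2$. A perturbation of $q$ of order $N$ can be written as $A^{\mathrm t}q+qA+\xi(q)$ with $A$ and $\xi$ of order $N-n$. The corresponding changes of basis and of coordinates replace it by a perturbation of order $N+1$. This process converges, so $q$ is determined up to equivalence by its class modulo $\mm^N$.

We may therefore assume that $q$ is a polynomial matrix of degree $N+1$ whose terms of degrees $N$ and $N+1$ are general. The values of these terms at any two points of $U=\Aff^2\setminus\{0\}$ can be prescribed arbitrarily. By Bertini's theorem, $X^\circ=\{q=0\}\subset\PP^2\times U$ is smooth and flat over $U$.

The curve parametrizing lines in the fibers of $X^\circ$ is irreducible or empty. Indeed, as $q$ varies, the triples consisting of $q$ and two such lines over distinct points form an affine bundle over an irreducible variety. So the square of the generic curve of lines is irreducible. It follows that every irreducible curve in $U$ has irreducible preimage in $X^\circ$. Hence $\operatorname{Cl}(X^\circ)\otimes\QQ$ is generated by the canonical class.

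By flat base change, the $\CC[u,v]$-algebra $\bigoplus_l H^0(X^\circ,-lK_{X^\circ})$ becomes the anticanonical algebra of $\hat X$ over $R$. So it is finitely generated. Its Proj is a variety $X$ that coincides with $X^\circ$ over $U$ and with $\hat X$ over $R$. Thus $X$ is terminal and $-K_X$ is relatively ample. Since $\operatorname{Cl}(X)=\operatorname{Cl}(X^\circ)$, it is $\QQ$-factorial with $\rho(X/\Aff^2)=1$.
\end{proof}

The next lemma is a variant of the usual construction of extremal germs by deformation, cf.\ \cite[\S11]{KM} and \cite{MP2}.

\begin{lemma}\label{lem:def}
Let $X_0\to\Aff^2_{u,v}$ be a flat projective contraction of a threefold with $-K_{X_0}$ ample. Assume that the singular locus of $X_0$ consists of isolated terminal quotient points and of disjoint curves on which $u$ is non-constant. Assume that along each of these curves $X_0$ is locally the product of a line and a singularity $\{xy=z^{dm}\}/\mumu_m(1,-1,1)$. Then for $N\gg0$ there is a formal germ which is isomorphic to $X_0$ modulo $u^N$. It has the same isolated quotient points on the central fiber. Where the above curves meet this fiber, it has the form
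\[
\{xy=z^{dm}+u^N\cdot(\text{unit})\}/\mumu_m .
\]
\end{lemma}

\begin{proof}
We use $\QQ$-Gorenstein deformations, that is, deformations of the index-one covering stack \cite[\S3]{Hac}. This stack has hypersurface singularities, so $\TTT^2=0$. The sheaf $\TTT^1$ is locally cyclic and supported on affine curves, so $H^1(\TTT^1)=0$. The fibers are curves, so $H^2(\TTT^0)=0$. Hence every section of $\TTT^1$ comes from a formal deformation over $\CC[[\varepsilon]]$. Choose a section that generates $\TTT^1$ at the finitely many points of its support over the origin.

Since $H^1(\OOO_{X_0})=0$, the functions $u$ and $v$ lift to the deformation. So does an ample multiple of $-K_{X_0}$. By Grothendieck's existence theorem we obtain a flat projective scheme over $\CC[u,v][[\varepsilon]]$. Make the base change $\varepsilon\mapsto u^N$ to $R$. The result has the stated local equations. For $N\gg0$ they define isolated singularities of type \type{cA}$/m$, which are terminal.
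\end{proof}

In the examples below, $X$ is the $\QQ$-conic bundle obtained from the given germ by Lemma~\ref{lem:alg}. Weights of links are computed with Lemma~\ref{lem:restr}.

\begin{example}[least weight $k$]\label{ex:dih}
Let $0<k<r/2$ with $\gcd(k,r)=1$, and let $\zeta$ be a primitive $r$-th root of unity. The dihedral group of order $2r$ acts on $\PP^1_z\times\Aff^2_{x,y}$ by
\[
(z;x,y)\mapsto(\zeta z;\,\zeta^kx,\,\zeta^{-k}y),\qquad(z;x,y)\mapsto(z^{-1};\,y,\,x).
\]
The action is free in codimension one. The invariants
\[
u=xy,\qquad v=x^r+y^r
\]
map the quotient $X_0$ to $\Aff^2$, with irreducible central fiber $C$. The points $z=0,\infty$ give a point $P\in C$ of type $\frac1r(1,k,r-k)$. The other singularities form two curves of transversal type $\mathrm A_1$, coming from $z^r=\pm1$. Apply Lemma~\ref{lem:def} with $N\ge r$. The resulting germ is of type \type{(IA)}. Such germs were described by Mori and Prokhorov \cite[\S1]{MP2}; we use the quotient presentation in order to keep track of $v$.

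Let $Q\in C\setminus\{P\}$. The stabilizer of a point over $Q$ acts on $\Aff^2_{x,y}$ trivially or by a reflection, so its invariants are generated in degree at most $2$. Hence $v\in\mm_Q^{\lceil r/2\rceil}$ on $X_0$, and then also on $X$. Every link with center $Q$ therefore has weight at least $r/2>k$.

The center of any other link over $o$ contains $P$. By Theorem~\ref{thm:KH}\eqref{KH2} there is just one such link, the md-link. For it $\ord_Eu=1$ and $\ord_Ev=k$. The function $v/u^k$ restricts to the non-constant function $x^{r-k}/y^k$ on $E=\PP(1,k,r-k)$. So this link has weight $k$.
\end{example}

\begin{example}[an md-link of weight $2r-1$]\label{ex:big}
Let $r\ge3$. Take a smooth ruled surface over $\Aff^1_v$ whose only degenerate fiber, over $v=0$, is the following chain:
\[
\begin{array}{l|ccccccc}
\text{self-intersection}&-2&\cdots&-2&-3&-1&-2&-r\\
\text{multiplicity}&1&\cdots&r-2&r-1&2r-1&r&1
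\end{array}
\]
Blow up a general point of the $(-1)$-curve and a general point of the last curve. The chain becomes $[2,\dots,2,3,2,2,r+1]$. Contracting it, we get a surface $H$ with the singular point
\[
\tfrac1{4r^2}(1,4r-1)\simeq\{xy=z^{4r}\}/\mumu_r(1,-1,1),
\]
see \cite[\S3]{KSB}. The last four curves of the chain have log discrepancy $1/r$. They are given by the weights $\frac1r(1+(i-1)r,\ r-1+(4-i)r,\ 1)$ with $1\le i\le4$. Both components of the central fiber of $H$ have anticanonical degree $1/r$, so $-K_H$ is ample.

Apply Lemma~\ref{lem:def} to $X_0=H\times\Aff^1_u$ with $N>2r$. We obtain a point \eqref{eq:cA} with $k=1$ and $d=4$, where $t$ is $u$ times a unit. For one of the four weights above, $v$ is congruent modulo $u^N$ to a series in $x,y,z$ of weight $2r-1$. The md-link of the corresponding divisor $E_i$ has weight at least $2r-1$. By Theorem~\ref{thm:main}\eqref{main2}, its weight is exactly $2r-1$.
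\end{example}

\begin{example}[index $1$, no link of weight $1$]\label{ex:Gor}
Take the germ of Example~\ref{ex:intro}. Its only singular point is $x_0^2+ux_1^2+u^3v+v^6=0$, an isolated point of type \type{cD}. Over the chart $u=vt$ of the blowup of $o$, rescaling $x_2$ gives the normal model
\[
Y=\{x_0^2+vtx_1^2+(t^3+v^2)x_2^2=0\}.
\]
Over the generic point of $\Gamma=\{v=0\}$ it is regular, and its fiber is a pair of lines conjugate over $\CC(t)$.

Such a model over a discrete valuation ring is the only relatively minimal regular one. Indeed, on any blowup the two conjugate lines either still meet or have self-intersection at most $-2$, so they cannot be blown down.

Suppose that a link of weight $1$ exists. Then $X'$ and $Y$ are isomorphic in codimension one over this chart. Both have relatively ample anticanonical class, so they are isomorphic. But $Y$ is singular along the curve $x_0=v=t=0$, whereas $X'$ is terminal. Thus there is no link of weight $1$, and every md-link has weight $2$.
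\end{example}

The last two germs lie in $\PP(1,1,1,2)_{x_1,\dots,x_4}\times\Spec R$. In both of them $C=\{x_1=x_2=u=v=0\}$. By the Jacobian criterion, the only singular point is $P=(0{:}0{:}0{:}1)\in C$.

\begin{example}[index $2$, an md-link of weight $4$]\label{ex:four}
Consider the germ
\[
vx_4=x_1x_3+x_2^2,\qquad (uv+u^5)x_4=x_1^2+vx_3^2 .
\]
The point $P$ is the terminal \type{cD/2} point $\{x_1^2+(x_3^2-u)(x_1x_3+x_2^2)=u^5\}/\mumu_2$. Blow it up with weights $\frac12(5,3,1,2,8)$ in the coordinates $(x_1,x_2,x_3,u,v)$. The result is the quotient of
\[
\{x_1x_3+x_2^2=\varepsilon v,\quad x_1^2+v(x_3^2-u)=u^5\}\setminus\{x_1=x_2=x_3=u=v=0\}
\]
by $\CC^*$, acting with weights $(5,3,1,2,8)$ on these coordinates and with weight $-2$ on $\varepsilon$.

This variety is smooth along $\varepsilon=0$. There are two orbits with non-trivial stabilizer on $\varepsilon=0$, and they give terminal points of types $\frac18(5,3,1)$ and $\frac12(1,1,1)$. The exceptional divisor $E=\{\varepsilon=0\}$ is irreducible, and its discrepancy is $\frac{19}2-1-3-5=\frac12$. So we get an md-link. Since $\ord_Ev=4$, its weight is $4$.
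\end{example}

\begin{example}[index $2$, a unique md-link, of weight $3$]\label{ex:three}
Consider the germ
\[
vx_4=2x_1x_3+x_2^2-3ux_3^2,\qquad u^3x_4=x_1^2+ux_2^2+(v-3u^2+u^4)x_3^2 .
\]
In the chart $x_4=1$ put $y=x_1+x_3^3$ and $s=u+x_3^2$. Then $P$ is the terminal \type{cD/2} point
\[
\{y^2+sx_2^2-s^3+x_3^2(s-x_3^2)^4=0\}/\mumu_2 ,
\]
and
\[
v-u^2=2yx_3+x_2^2-sx_3^2-s^2 .
\]
Blow up $P$ with weights $\frac12(5,3,1,4)$ in the coordinates $(y,x_2,x_3,s)$. The exceptional divisor $E=\{y^2+sx_2^2+x_3^{10}=0\}$ is irreducible of discrepancy $1/2$. The singularities of $\tilde X$ on $E$ are two points of types $\frac13(1,1,2)$ and $\frac14(1,1,3)$. So we get an md-link, and $\ord_E(v-u^2)=3$.

Any other divisor of discrepancy $1/2$ over $P$ has discrepancy less than $1/2$ over $\tilde X$. Hence there are at most two of them. They are given by the weights $\frac12(3,1,1,4)$ and $\frac12(3,3,1,2)$, for which the initial forms $y^2+sx_2^2$ and $y^2-s^3$ are irreducible.

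Let $F$ be either of these divisors. Comparing weights, we see that $\ord_F\le\ord_E$ on $\OOO_{X,P}$. If $F$ were extracted by an extremal blowup $Y\to X$, then $\ord_EF\ge1$, because $-F$ is ample over $X$. This would give $\discr(E,Y)=\frac12(1-\ord_EF)\le0$, which is impossible. So the md-link is unique. Its weight is at least $3$, and hence equals $3$ by Proposition~\ref{prop:2}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Assertion \eqref{sharp1} follows from Examples~\ref{ex:Gor}, \ref{ex:four} and~\ref{ex:big} for $r=1$, $r=2$ and $r\ge3$ respectively. Assertion \eqref{sharp2} is Example~\ref{ex:dih}. Assertion \eqref{sharp3} follows from Examples~\ref{ex:Gor} and~\ref{ex:three}.
\end{proof}

\end{document}
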